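\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{assumption}{Standing Assumption}
\newtheorem{theorem}{Theorem}

\newcommand{\G}{\mathcal{G}}

\title{A short proof of the Tits alternative for\\non-spherical triangles of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Cuno and Lehnert found two conditions under which the colimit of a non-spherical triangle of groups is virtually solvable unless it has a non-abelian free subgroup. Their proof combines an intersection theorem, billiards in a CAT(0) complex, and a theorem of Howie and Kopteva. We replace all three by one application of Euler's formula to a van Kampen diagram, along whose boundary the curvature is bounded by a telescoping sum. The same count proves the embedding theorem that we need, so no earlier result about triangles of groups is assumed. \smallskip

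\noindent \textbf{MSC 2020 classes:} 20E06 (primary), 20F06, 20F65, 20E05.
\end{abstract}

\section{Introduction} \label{sec:introduction}

An amalgamated free product glues two groups along a subgroup. A triangle of groups prescribes how to glue three: the groups $G_{12},G_{13},G_{23}$ are joined in pairs along subgroups $G_1,G_2,G_3$, which share a subgroup $D$. The resulting group $\G$, the colimit, may collapse. Gersten and Stallings attached an angle to each $G_{ij}$ and showed that all seven groups embed into $\G$ if the triangle is non-spherical, i.\,e.~if the angles add up to at most $\pi$, see \cite{Stallings}.

Following \cite{CL}, we call a group \emph{large} if it has a non-abelian free subgroup and \emph{small} if it is virtually solvable. The Tits alternative for a class of groups asserts that each member is one or the other. Its model is the class of finitely generated linear groups, see \cite{Tits}. Howie and Kopteva \cite{HK} found free subgroups in $\G$ for angle sums less than $\pi$, and Kopteva and Williams \cite{KW} recorded the general non-spherical case as open. It was settled by Cuno and Lehnert \cite[Theorems 9 and 10]{CL}, who also showed that some hypothesis on the groups of the triangle is unavoidable.

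Their proof starts from the embedding theorems of \cite{Stallings} and \cite{Corson} and establishes an intersection theorem by means of disc pictures. It then lifts billiard shots to geodesics in the CAT(0) complex of \cite{Bridson} and exhibits a suitable shot in each of nine cases. For angle sums less than $\pi$ it quotes an extension of \cite{HK}, with an alternative sketched in the appendix. Geodesics also produce the free subgroups in the work of Ballmann and Brin \cite{BB} and of Osajda and Przytycki \cite{OP1,OP2}. Their theorems cover far more general complexes, but assume finite stabilisers.

Our proof takes place in a finite plane graph. After fixing notation in Section~\ref{sec:preliminaries}, we define \emph{straight} words in Section~\ref{sec:straight} by a linear recurrence and show that they are non-trivial, see Theorem~\ref{thm:straight}. The point is that the recurrence makes the curvature estimates along the boundary of a van Kampen diagram telescope. In Section~\ref{sec:tits}, two explicit patterns of straight words give a free subgroup whenever some index $|G_i:D|$ is at least $3$. What is left concerns classical reflection groups and amalgamated free products. We conclude that the colimit of a non-spherical triangle of groups is large or small provided that:
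\begin{itemize}
\item all three angles are positive and $D$ is large or small, see Theorem~\ref{thm:titsone}, or
\item each of the seven groups is large or small, see Theorem~\ref{thm:titstwo}.
\end{itemize}
These are the two theorems of Cuno and Lehnert, without their hypotheses of finite generation. We quote only van Kampen's lemma, Euler's formula, the normal form theorem for amalgamated free products, and the classical description of the groups generated by the reflections in the sides of a triangle.

\begin{remark}
Several ideas are borrowed. Merging faces and counting curvature is the method of \cite{Stallings,Corson,ERST,HK,KW}, and the reductions in Section~\ref{sub:proof} have counterparts for disc pictures in \cite{Corson} and \cite[Section 3]{CL}. Enlarging the angles to Euclidean ones is suggested in \cite{Stallings} and \cite[Appendix]{CL}. Straight words are modelled on the billiard shots of \cite{CL}, and the use of a shot that returns orthogonally, together with the generators in Lemma~\ref{lem:free}, comes from there too. Cuno and Lehnert in turn credit Lorenz and Brendel with the use of altitudes, which underlies the first pattern in Lemma~\ref{lem:h}. We add the telescoping estimate, a single induction for straight words and embedding, and an infinite index argument that makes the intersection theorem unnecessary.
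\end{remark}

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Triangles of groups and their colimits}

Throughout, $i,j,k$ stand for distinct elements of $\{1,2,3\}$. A \emph{triangle of groups} consists of seven groups $D$, $G_i$, $G_{ij}=G_{ji}$ and injective homomorphisms $D\to G_i\to G_{ij}$ such that the two routes from $D$ to each $G_{ij}$ agree. We regard these homomorphisms as inclusions. The \emph{colimit} $\G$ arises from $G_{12}\ast G_{13}\ast G_{23}$ by identifying the two copies of each $G_i$. The group $D$ is denoted by $G_\emptyset$ in \cite{CL}.

We use the \emph{normal form theorem} \cite[Theorem IV.2.6]{LS} in the following form. The groups $X$ and $Y$ embed into $X\ast_AY$, and a non-empty product of factors taken alternately from $X\setminus A$ and $Y\setminus A$ is non-trivial. The number of factors is called the \emph{length} of the element.

\subsection{Curvature of triangles of groups}

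A shortest non-trivial element in the kernel of $G_i\ast_DG_j\to G_{ij}$ has even length: length $1$ is impossible, and an element of greater odd length has a shorter conjugate. Denote this length by $2m_{ij}$, and put $m_{ij}=\infty$ if the kernel is trivial. The \emph{Gersten-Stallings angles} are the numbers $\pi/m_{ij}$. The triangle is \emph{Euclidean} if their sum is $\pi$, \emph{hyperbolic} if it is smaller, and \emph{non-spherical} in both cases. It is \emph{non-degenerate} if all $m_{ij}$ are finite, which forces $G_i\neq D$ for every $i$. We keep the convention of \cite[Section 2.4]{CL}.

\begin{assumption}
All $m_{ij}$ are at least $2$. Equivalently, $G_i\cap G_j=D$ in $G_{ij}$.
\end{assumption}

\subsection{Euclidean domination}

From here to the end of Section~\ref{sub:free}, we fix a non-degenerate non-spherical triangle of groups. Choose integers $n_{ij}\leq m_{ij}$ that form, in some order, one of the triples $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. This is possible. If no $m_{ij}$ is $2$, take the first triple. Otherwise, the reciprocals of the other two are positive with sum at most $1/2$, so either both numbers are at least $4$, or one is $3$ and the other at least $6$. The angles $\theta_{ij}:=\pi/n_{ij}$ satisfy:
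\[
0<\theta_{ij}\leq\pi/2,\qquad m_{ij}\theta_{ij}\geq\pi,\qquad \theta_{12}+\theta_{13}+\theta_{23}=\pi.
\]

\section{Straight word theorem} \label{sec:straight}

\subsection{Local words and straight words} \label{sub:words}

Our alphabet is the union $S$ of $G_1,G_2,G_3$, glued along $D$. The letters in $G_i\setminus D$ have \emph{colour} $i$, and those in $D$ have no colour. A \emph{word} is a finite sequence of letters.

\begin{definition}[``local word and relator'']
A word is local if at most two colours occur in it, so that it can be evaluated in some $G_{ij}$. A local word with value $1$ is called a relator.
\end{definition}

If several $G_{ij}$ are available, then all letters lie in one $G_i$ and the choice does not matter. Being a relator is invariant under inversion and cyclic permutation. We work in the group
\[
H:=\langle\,S\,:\,\text{all relators}\,\rangle,
\]
which will turn out to be the subgroup of $\G$ generated by $G_1,G_2,G_3$. Put $\varepsilon_{12}=\varepsilon_{23}=\varepsilon_{31}=1$ and $\varepsilon_{ji}=-\varepsilon_{ij}$.

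\begin{definition}[``straight word'']
Let $g_1g_2\dotsb g_\ell$ be a non-empty word of coloured letters in which consecutive letters have different colours. It is straight if there are numbers $x_1,\dotsc,x_\ell\in[-\pi/2,\pi/2]$, called slopes, such that for $1\leq t<\ell$:
\begin{equation} \label{eq:slopes} \tag{$\ast$}
x_t+x_{t+1}=\varepsilon_{ij}\theta_{ij},\quad\text{where $i$ is the colour of $g_t$ and $j$ that of $g_{t+1}$.}
\end{equation}
\end{definition}

Straightness depends only on the sequence of colours. It passes to non-empty subwords, and also to the inverse word, which has the slopes $-x_\ell,\dotsc,-x_1$. For example, a word with colours $1,2,3,1,2,3,\dotsc$ is straight: give each letter of colour $i$ the slope $\pi/2-\theta_{jk}$.

\subsection{Preliminaries about van Kampen diagrams}

Consider a finite connected graph in the plane, possibly with loops and multiple edges. Label its oriented edges by letters, opposite orientations carrying inverse letters. We call this a \emph{diagram} if the walk around each bounded face spells a relator. The walk around the unbounded face, from a chosen base vertex $v_0$, spells the \emph{boundary word}. Van Kampen's lemma \cite[Section V.1]{LS} says that every word that is trivial in $H$ is the boundary word of a diagram.

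\subsection{Statement and proof of the straight word theorem} \label{sub:proof}

\begin{theorem} \label{thm:straight}
A word $w$ is non-trivial in $H$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $w$ is local but not a relator,
\item $w$ is straight.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Call a diagram a \emph{counterexample} if its boundary word $w$ satisfies (a) or (b). Suppose that there is one, and let $\Gamma$ be any counterexample with the least number of edges, the minimum being taken over both cases together. Fix a case that applies to $\Gamma$. All faces are called \emph{ordinary}, except for the unbounded face in case (b). So every ordinary face spells a local word. A diagram with at most one edge has as boundary word the empty word, the letter $1$, or some $gg^{-1}$. Hence $\Gamma$ has at least two edges. Minimality has four consequences.

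\begin{enumerate}[label=(\arabic*),ref=\arabic*]
\item \label{it:simple} \textbf{The walk around a face visits no vertex twice.} Suppose a face $f$ has two corners at a vertex $v$, and join them by an arc in $f$. This closed curve splits $\Gamma$ into connected subgraphs $P$ inside and $Q$ outside, which meet only in $v$ and have at least one edge each. Up to cyclic permutation, $f$ spells $uu'$, where $u$ runs around $P$ and $u'$ runs in $Q$.

If $f$ is ordinary, then $u$ is local. As the smaller diagram $P$ is not a counterexample, $u$ is a relator. So $u'$ is a relator exactly if $uu'$ is, and $Q$ is a smaller counterexample. If $f$ is not ordinary, then $P$ and $Q$ are diagrams with boundary words $u$ and $u'$. One of these is a subword of $w$ and hence straight, again contradicting minimality.

Since $\Gamma$ has at least two edges, it follows that it has no loops, that every edge separates two different faces, and that every vertex has degree at least $2$.~$\checkmark$

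\item \label{it:coloured} \textbf{Every edge has a colour.} Suppose an edge $e$ starting at $v$ has label $d\in D$. Orient all edges at $v$ away from $v$ and multiply their labels by $d^{-1}$ on the left. This preserves all colours and, up to conjugation, the value of every ordinary face. Now $e$ has label $1$, and we contract it. In case (b), $e$ was not on the boundary, so the boundary word is still straight. In both cases we have a smaller counterexample.~$\checkmark$

\item \label{it:three} \textbf{Two ordinary faces with a common edge together show all three colours.} Otherwise both can be evaluated in the same $G_{ij}$, and we delete the edge. If both faces spelt relators, so does the merged face. If one of them was the unbounded face in case (a), the merged face spells a local word that is not a relator. Either way we have a smaller counterexample.~$\checkmark$

\item \label{it:swaps} \textbf{Every bounded face shows two colours $i,j$, and the colour changes at least $2m_{ij}$ times around it.} Walk once around a bounded face $f$, starting at $v_0$ if this vertex lies on $f$. Cut this path into maximal subpaths $\gamma_1,\dotsc,\gamma_r$ of constant colour.

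Suppose one of them, say $\gamma$ of colour $i$, has product $d\in D$. By (\ref{it:coloured}), $\gamma$ has at least two edges. One of its edges, say $e$, has an ordinary face $f'$ on its other side. This is clear in case (a), and in case (b) it holds because two boundary edges meeting at a vertex other than $v_0$ have different colours. Inside $f$, draw a new edge with label $d$, possibly a loop, from the start of $\gamma$ to its end. It divides $f$ into two faces that spell relators, and the one along $\gamma$ has all its letters in $G_i$. Merge this face with $f'$ by deleting $e$, as in (\ref{it:three}). The result is another counterexample with the least number of edges, and it violates (\ref{it:coloured}).

So the products along $\gamma_1,\dotsc,\gamma_r$ lie alternately in $G_i\setminus D$ and $G_j\setminus D$, for suitable $i,j$. They define a non-trivial element of length $r$ in the kernel of $G_i\ast_DG_j\to G_{ij}$, whence $r\geq2m_{ij}$. The number of colour changes around $f$ is even and at least $r-1$, hence at least $2m_{ij}$.~$\checkmark$
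\end{enumerate}

Now we count. A corner of an ordinary face between edges of different colours $i,j$ is called a \emph{swap} and gets the angle $\pi-\theta_{ij}\geq\pi/2$. Every other corner is called \emph{flat} and gets the angle $\pi$. Define the curvatures of a vertex $v$ and a face $f$ by summing over their corners:
\[
\kappa(v):=2\pi-\sum\text{angle},\qquad \kappa(f):=2\pi-\sum(\pi-\text{angle}).
\]
There are twice as many corners as edges, so by Euler's formula all curvatures add up to $4\pi$. The unbounded face has curvature at most $2\pi$. By (\ref{it:swaps}), a bounded face has curvature at most $2\pi-2m_{ij}\theta_{ij}\leq0$. Therefore:
\begin{equation} \label{eq:total} \tag{$\ast\ast$}
\sum_v\kappa(v)\geq2\pi.
\end{equation}
To estimate the left side from above, note that by (\ref{it:three}) two consecutive swaps at a vertex cannot have edge colours $i,j,i$. So, \emph{along consecutive swaps at a vertex, the edge colours run cyclically through all three values.}

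\begin{enumerate}[label=(\arabic*),ref=\arabic*,start=5]
\item \label{it:inner} \textbf{If all faces at $v$ are ordinary, then $\kappa(v)\leq0$.} If all corners at $v$ are swaps, the colours run cyclically, so the angle sum is a positive multiple of $3\pi-\theta_{12}-\theta_{13}-\theta_{23}=2\pi$. Otherwise there is a flat corner. The colour cannot change exactly once around $v$, so the remaining corners include a second flat corner or two swaps. Again the angle sum is at least $2\pi$.~$\checkmark$
\end{enumerate}

In case (a), this already contradicts (\ref{eq:total}). In case (b), let $w$ have slopes $x_1,\dotsc,x_\ell$, and let $v_0,e_1,v_1,\dotsc,e_\ell,v_\ell=v_0$ be the boundary cycle. If $e_t$ has colour $i$ and the bounded face at $e_t$ has colours $i$ and $c$, put $p_t:=\varepsilon_{ic}x_t$.

\begin{enumerate}[label=(\arabic*),ref=\arabic*,start=6]
\item \label{it:boundary} \textbf{For $1\leq t<\ell$ we have $\kappa(v_t)\leq p_t-p_{t+1}$.} Let $e_t$ and $e_{t+1}$ have colours $i$ and $j$. By (\ref{it:simple}), the unbounded face has exactly one corner at $v_t$. So $\kappa(v_t)=\pi-\alpha$, where $\alpha$ is the angle sum of the other corners. Read the edge colours at $v_t$ from $e_t$ to $e_{t+1}$ across these corners, and recall that $\varepsilon_{ij}=\varepsilon_{jk}=\varepsilon_{ki}$.

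If we read $i,j$, then (\ref{eq:slopes}) gives:
\[
p_t-p_{t+1}=\varepsilon_{ij}x_t-\varepsilon_{ji}x_{t+1}=\theta_{ij}=\kappa(v_t).
\]
If we read $i,k,j$, then it gives:
\[
p_t-p_{t+1}=\varepsilon_{ik}x_t-\varepsilon_{jk}x_{t+1}=-\theta_{ij}=\theta_{ik}+\theta_{jk}-\pi=\kappa(v_t).
\]
In all other cases $\alpha\geq2\pi-\theta_{ij}$. Indeed, if all these corners are swaps, then the colours run cyclically, so there are at least four corners and $\alpha\geq2\pi$. If one is flat, it contributes $\pi$. The swaps lead from $i$ to $j$, so they contribute a further $\pi-\theta_{ij}$ if there is just one, and at least $\pi$ if there are more.

On the other hand, $|x_t|+|x_{t+1}|\leq\pi-\theta_{ij}$, because these two absolute values are at most $\pi/2$ and, by (\ref{eq:slopes}), their sum or their difference is $\theta_{ij}\leq\pi/2$. Hence $\kappa(v_t)\leq\theta_{ij}-\pi\leq p_t-p_{t+1}$.~$\checkmark$
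\end{enumerate}

Finally, $v_0$ has a flat corner and at least one more corner, so $\kappa(v_0)\leq\pi/2$. Adding this to (\ref{it:inner}) and (\ref{it:boundary}), we obtain
\[
\sum_v\kappa(v)\leq\frac{\pi}{2}+p_1-p_\ell\leq\frac{3\pi}{2},
\]
which contradicts (\ref{eq:total}). \hfill$\Box$

\subsection{Interpretation} \label{sub:interpretation}

Let $U_{ij}:=\langle G_i,G_j\rangle\leq G_{ij}$. This group is presented by the letters in $G_i\cup G_j$ and the relators over them. Hence $H$ is the colimit of the triangle in which each $G_{ij}$ is replaced by $U_{ij}$, and Theorem~\ref{thm:straight}\,(a) says that the $U_{ij}$ embed into $H$. We can therefore form the following amalgamated free products, in any order, and a comparison of presentations gives:
\[
\G\cong\big((H\ast_{U_{12}}G_{12})\ast_{U_{13}}G_{13}\big)\ast_{U_{23}}G_{23}.
\]
Thus $\G$ contains each $H\ast_{U_{ij}}G_{ij}$, and in particular $H$ and all seven groups of the triangle. This is the non-degenerate case of the Gersten-Stallings theorem.

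\begin{remark}
For a billiard shot on a Euclidean triangle with angles $\theta_{ij}$, the signed angles of reflection, measured from the normals, satisfy \textup{(\ref{eq:slopes})}. So part \textup{(b)} contains the billiards theorem \cite[Theorem 7]{CL}. This explains the definition of a straight word, but is not used below.
\end{remark}

\section{Free subgroups and the Tits alternative} \label{sec:tits}

\subsection{Constructing non-abelian free subgroups} \label{sub:free}

We will meet the classical triangle group:
\[
W:=\big\langle\,s_1,s_2,s_3\,:\,s_i^2,\ (s_is_j)^{m_{ij}}\,\big\rangle.
\]
It acts properly and cocompactly on the Euclidean or the hyperbolic plane, as the group generated by the reflections in the sides of a triangle with angles $\pi/m_{ij}$, see \cite[Sections 7.1 and 7.2]{Ratcliffe}. In particular, it is infinite. In the Euclidean case it is virtually $\mathbb{Z}^2$. In the hyperbolic case it is virtually the fundamental group of a closed hyperbolic surface, and hence large.

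\begin{theorem} \label{thm:free}
The colimit $\G$ of a non-degenerate non-spherical triangle of groups is large unless the triangle is Euclidean, all indices $|G_i:D|$ are $2$, and each $G_{ij}$ is generated by $G_i$ and $G_j$. If these three conditions hold, then $D$ is normal in $\G$ and $\G/D\cong W$ is virtually abelian.
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma} \label{lem:free}
Let $A\leq X\leq E$ be groups with $|X:A|\geq3$, and let $h\in E$. If all non-empty products of factors taken alternately from $X\setminus A$ and $\{h,h^{-1}\}$ are non-trivial, then $E$ is large. In particular, $X\ast_AY$ is large if $|X:A|\geq3$ and $Y\neq A$.
\end{lemma}

\noindent\textbf{Proof.} Choose $a,b\in X$ with $A$, $aA$, $bA$ distinct, and put $y:=ahb^{-1}$. As $b^{-1}a\notin A$, every power $y^q$ with $q\neq0$ is an alternating product that begins and ends in $X\setminus A$. So every non-empty freely reduced word in $y$ and $hyh^{-1}$ is an alternating product, and these two elements generate a free group of rank $2$. For the last assertion take any $h\in Y\setminus A$. \hfill$\Box$

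\begin{lemma} \label{lem:h}
There is a non-empty word $h$ such that, for all letters $a,a'$ of colour $1$, the word $aha'$ is straight with first and last slope $0$.
\end{lemma}

\noindent\textbf{Proof.} Letters of all three colours exist, so we only need to specify colours and slopes. Put $n:=n_{23}$.

Suppose first that $n$ is even or $\theta_{12}=\theta_{13}$. Let $h$ consist of $n$ letters with colours $2,3,2,3,\dotsc$ and slopes:
\[
x_t:=(-1)^{t-1}\big(\theta_{12}-(t-1)\theta_{23}\big),\qquad 1\leq t\leq n.
\]
The term in brackets decreases from $\theta_{12}$ to $\theta_{12}+\theta_{23}-\pi=-\theta_{13}$, so $|x_t|\leq\pi/2$. We have $0+x_1=\theta_{12}$ and $x_t+x_{t+1}=(-1)^{t-1}\theta_{23}$, as (\ref{eq:slopes}) requires. Finally, $x_n+0=(-1)^n\theta_{13}$. This equals $\varepsilon_{31}\theta_{13}$ for even $n$, when $h$ ends in colour $3$, and $\varepsilon_{21}\theta_{12}$ for odd $n$, when $h$ ends in colour $2$.

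Up to exchanging the indices $2$ and $3$, which only reverses all signs in (\ref{eq:slopes}), the one remaining case is $(\theta_{12},\theta_{23},\theta_{13})=\frac{\pi}{6}(3,2,1)$. Here we give $aha'$ the following colours and slopes:
\[
1,\,3,\,2,\,1,\,3,\,1\qquad\text{and}\qquad\tfrac{\pi}{6}\,(0,\,-1,\,-1,\,-2,\,1,\,0).
\]
The sums of consecutive slopes are $-\theta_{13},-\theta_{23},-\theta_{12},-\theta_{13},\theta_{13}$, as required. \hfill$\Box$\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:free}.} Suppose that some index is at least $3$, say $|G_1:D|$, and take $h$ from Lemma~\ref{lem:h}. By inversion, the words $ah^{-1}a'$ are also straight with first and last slope $0$. These slopes fit together, so every word
\[
a_0\,h^{\pm1}a_1\,h^{\pm1}\dotsb h^{\pm1}a_r\qquad\text{with }a_0,\dotsc,a_r\in G_1\setminus D
\]
is straight, as are its non-empty subwords. By Theorem~\ref{thm:straight}\,(b), Lemma~\ref{lem:free} applies to $D\leq G_1\leq H$. So $H$, and with it $\G$, is large.

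Now let all three indices be $2$. Then $D$ is normal in each $G_i$, hence in $G_i\ast_DG_j$, in $U_{ij}$, and in $H$. The quotient $(G_i\ast_DG_j)/D$ is the infinite dihedral group $\langle s_i,s_j:s_i^2,s_j^2\rangle$, and the quotient map preserves the length of the elements outside $D$. The kernel of $G_i\ast_DG_j\to U_{ij}$ meets $D$ trivially. So the shortest non-empty alternating words in $s_i,s_j$ that are trivial in $U_{ij}/D$ have length $2m_{ij}$, and $U_{ij}/D$ is dihedral of order $2m_{ij}$. As $H$ is the colimit of the triangle formed by the $U_{ij}$, we get $H/D\cong W$.

Since $W$ is infinite and $U_{ij}/D$ is finite, $U_{ij}$ has infinite index in $H$. So, if some $G_{ij}\neq U_{ij}$, the subgroup $H\ast_{U_{ij}}G_{ij}$ of $\G$ is large by Lemma~\ref{lem:free}. Otherwise $\G=H$ and $\G/D\cong W$. In the hyperbolic case, a non-abelian free subgroup of $W$ lifts to $\G$. In the Euclidean case, $W$ is virtually abelian. \hfill$\Box$

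\subsection{Tits alternative} \label{sub:tits}

We can now state the two main results.

\begin{theorem} \label{thm:titsone}
If a triangle of groups is non-degenerate and non-spherical, and $D$ is large or small, then its colimit $\G$ is large or small.
\end{theorem}

\begin{theorem} \label{thm:titstwo}
If a triangle of groups is non-spherical, and each of the groups $D$, $G_i$, $G_{ij}$ is large or small, then its colimit $\G$ is large or small.
\end{theorem}

Besides Theorem~\ref{thm:free}, they need only two well known closure properties.

\begin{lemma} \label{lem:extension}
If $N$ is a normal subgroup of $E$, and both $N$ and $E/N$ are small, then $E$ is small.
\end{lemma}

\noindent\textbf{Proof.} Passing to a subgroup of finite index, we may assume that $E/N$ is solvable. Let $R$ be a solvable normal subgroup of $N$ of least finite index. It contains every solvable normal subgroup of $N$, so it is characteristic in $N$ and normal in $E$. The centraliser $C$ of the finite normal subgroup $N/R$ has finite index in $E/R$. The intersection $C\cap(N/R)$ is abelian, and the quotient of $C$ by it embeds into $E/N$. Hence $C$ is solvable, and so is its preimage in $E$. \hfill$\Box$

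\begin{lemma} \label{lem:amalgam}
If each of $X$ and $Y$ is large or small, then $X\ast_AY$ is large or small.
\end{lemma}

\noindent\textbf{Proof.} We may assume that $X$ and $Y$ are small and that $A$ is a proper subgroup of both. If one of the two indices is at least $3$, use Lemma~\ref{lem:free}. Otherwise $A$ is a small normal subgroup with infinite dihedral quotient, and Lemma~\ref{lem:extension} applies. \hfill$\Box$\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:titsone}.} Suppose $\G$ is not large. Then neither is its subgroup $D$, so $D$ is small. By Theorem~\ref{thm:free}, $D$ is normal and $\G/D$ is small. By Lemma~\ref{lem:extension}, $\G$ is small. \hfill$\Box$\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:titstwo}.} By Theorem~\ref{thm:titsone}, only degenerate triangles remain. Say $m_{23}=\infty$, so that $A:=G_2\ast_DG_3$ embeds into $G_{23}$. By the standing assumption, $G_2\setminus D\subseteq G_{12}\setminus G_1$ and $G_3\setminus D\subseteq G_{13}\setminus G_1$. So, by the normal form theorem, $A$ also embeds into $G_{12}\ast_{G_1}G_{13}$. Comparing presentations, we find
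\[
\G\cong(G_{12}\ast_{G_1}G_{13})\ast_AG_{23},
\]
and two applications of Lemma~\ref{lem:amalgam} finish the proof. \hfill$\Box$

\end{document}
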